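\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\vol}{{\rm vol}}
\newcommand{\q}{q^*}
\newcommand{\Gr}{G_{n,r}}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{lemma}[theorem]{\sc Lemma}

\title{Short proofs for the modularity of regular and treelike graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McDiarmid and Skerman proved that a graph has modularity near 1 when treewidth
times maximum degree is small compared with the number of edges, and that for
large $r$ a random $r$-regular graph usually has modularity between
$0.7631/\sqrt r$ and $2/\sqrt r$. We give short self-contained proofs of both
theorems.

For treelike graphs, a single telescoping sum replaces the repeated search for a
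separator. For regular graphs, two random hyperplane cuts and a first moment
estimate replace the theorems of Dembo, Montanari and Sen and of Friedman.
The lower bound comes out stronger: \emph{every} sufficiently large $r$-regular
graph has modularity above $0.768/\sqrt{r+2}$.
\end{abstract}

\section{Introduction and Statement of Results}

Modularity, due to Newman and Girvan~\cite{NG}, is a standard score for a division
of a network into communities. A high score is informative only if it is not
already forced by sparsity or by chance. McDiarmid and Skerman~\cite{MS} gave
baselines of both types. Their main theorems bound the modularity of graphs
close to having small treewidth, and determine its order for random regular
graphs and for the least modular regular graphs.

We reprove the treewidth theorem and the two theorems on large degrees, with the
same or better constants. The proofs use no result from~\cite{MS}, and no
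separator, bisection or eigenvalue theorem. We also recover the numerical lower
bounds tabulated in~\cite{MS} for degrees $3$ to $12$; the numerical upper bounds
in that table are not reproved. References to statements in~\cite{MS} follow the
arXiv numbering.

\subsection{Modularity of a graph}

Let $G=(V,E)$ be a graph with $m\ge1$ edges. For $A\subseteq V$, write $e(A)$ for
the number of edges inside $A$, and $\vol(A)=\sum_{v\in A}\deg_G(v)$.
A partition $\cA$ of $V$ has \emph{edge-contribution} and \emph{degree-tax}
\[
q^E_\cA=\frac1m\sum_{A\in\cA}e(A)
\qquad\mbox{and}\qquad
q^D_\cA=\sum_{A\in\cA}\Big(\frac{\vol(A)}{2m}\Big)^2,
\]
and its \emph{score} is $q_\cA=q^E_\cA-q^D_\cA$. The \emph{modularity} $\q(G)$ is
the largest score of a partition.

\subsection{Modularity of regular graphs}

Throughout, the degree $r$ is fixed and $n\to\infty$ with $rn$ even. Let
$q_r^-(n)$ be the least modularity of an $r$-regular graph on $n$ vertices, and
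let $\Gr$ be a uniformly random such graph. We write \emph{whp} for `with
probability tending to~1'.

\subsubsection{Minimum modularity}

\begin{theorem}\label{thm.min}
For each $r\ge1$ and all sufficiently large $n$,
\[
q_r^-(n)>\frac{1+\sqrt2}{\pi\sqrt{r+2}}.
\]
\end{theorem}

Since $(1+\sqrt2)/\pi=0.76846\ldots$ and $r+2\le3r$, this gives
$q_r^-(n)\ge c/\sqrt r$ with $c=0.44$. That is Theorem~5 of~\cite{MS}, where it
was deduced, with $c$ unspecified, from Alon's bisection theorem~\cite{Alon}.
See~\cite{AKS} for an extension to irregular graphs.

The proof uses the random hyperplanes of Goemans and Williamson~\cite{GW}.
These have been used to approximate modularity~\cite{KMM}, and by R\"aty, Sudakov
and Tomon~\cite{RST,RT} to reprove and extend Alon's theorem. Closest to our
argument is work of Lyons~\cite{Lyons}, based on the Gaussian waves
of~\cite{CGHV}, which gives bisections with score about $2/(\pi\sqrt r)$ when $r$
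and the girth are large. We obtain this gain from an inequality that needs
neither girth nor regularity, and so we can apply it again inside the two parts.
Repeated splitting is itself a familiar heuristic~\cite{Newman}, and square roots
of walk probabilities, which we use as vectors, appear in Alon--Boppana type
arguments such as~\cite{ST}.

\subsubsection{Random modularity}

The next result is Theorem~7 of~\cite{MS}, with an explicit threshold for $r$.

\begin{theorem}\label{thm.random}
For each $r\ge3$, whp $\q(\Gr)<2/\sqrt r$. For each $r\ge150$, whp
$\q(\Gr)>0.7631/\sqrt r$.
\end{theorem}

The proof in~\cite{MS}, which is also the one in the recent survey~\cite{survey},
quotes two deep theorems. The upper bound rests on Friedman's proof of Alon's
second eigenvalue conjecture~\cite{Friedman}. The lower bound rests on the
determination of the bisection width of $\Gr$ through the Parisi formula, by
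Dembo, Montanari and Sen~\cite{DMS}.

Here the lower bound is immediate from Theorem~\ref{thm.min}, as
$0.7684\sqrt{150/152}>0.7633$. For the upper bound we count dense sets, following
the method of Bollob\'as~\cite{Bol}. Such counts have given numerical bounds for
particular degrees~\cite{MS,PPR,LM}, and bounds for binomial random
graphs~\cite{RyS}. Two elementary inequalities for the logarithm turn out to give
the constant $2$ for all $r$ at once.

\subsection{Treewidth and maximum degree}

A \emph{tree-decomposition} of a graph consists of a tree $T$ and a \emph{bag}
$X_i$ of vertices for each node $i$ of $T$, subject to two conditions: the nodes
whose bags contain a given vertex form a non-empty subtree, and the subtrees of
adjacent vertices intersect. A graph has \emph{treewidth} at most $t$ if it has a
tree-decomposition whose bags have size at most $t+1$. The following is
Theorem~11 of~\cite{MS}.

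\begin{theorem}\label{thm.tw}
Suppose that $G$ has $m\ge1$ edges and maximum degree $\Delta$, and that removing
a set $E'$ of edges leaves a graph of treewidth at most $t$. Then
\[
\q(G)\ge1-2\sqrt{\frac{(t+1)\Delta}{m}}-\frac{|E'|}{m}.
\]
\end{theorem}

Forests were treated also in~\cite{PPR}, and Laso\'n and Sulkowska~\cite{LS}
proved a qualitative version for graphs with an excluded minor.

As in~\cite{MS}, we isolate the vertices of a few bags so that only small
components remain. The original proof puts the decomposition into a normal form,
orients its edges, finds one bag by a case analysis, and iterates, with a
separate final step. The shortest alternative we know is to use a weighted
separator lemma in the style of Robertson and Seymour~\cite{RS}, proved by
induction on the number of bags in Wood~\cite[Lemma~9]{Wood}. The existence of
suitable bags is thus well known. Our simplification is a formula which names all
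of them at once, in the given decomposition, with no induction. Rounded subtree
sizes were used in a related way, with a maximum where we have a sum, for the
`critical vertices' of Gazit, Miller and Teng~\cite{GMT}.

We also record the consequence noted in~\cite[Proposition~4]{MS}.

\begin{cor}\label{cor.reg}
If $r\ge2$ then $q_r^-(n)\ge 2/r-2\sqrt{6/n}$.
\end{cor}

This gives the lower bounds in Theorem~6 of~\cite{MS} for $r=3,\ldots,8$,
including $0.666$ for cubic graphs. For $r=9,10,11,12$ the bounds there are
$0.226$, $0.214$, $0.204$, $0.196$; they hold whp, and rely on the bisection
bounds of~\cite{DSW}. Theorem~\ref{thm.min} gives $0.231$, $0.221$, $0.213$,
$0.205$, for all large regular graphs of these degrees.

\medskip\noindent
\emph{Plan of the paper}

Section~\ref{sec.tw} contains the proofs of Theorem~\ref{thm.tw} and
Corollary~\ref{cor.reg}. Section~\ref{sec.reg}, which can be read independently,
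treats the lower bound and then the upper bound for regular graphs. We close with
some remarks in Section~\ref{sec.concl}.

\section{Proofs for treelike graphs}\label{sec.tw}

\begin{proof}[Proof of Theorem~\ref{thm.tw}]
Let $\delta=\sqrt{(t+1)\Delta/m}$. Take a tree-decomposition of $H=G\setminus E'$
with bags of size at most $t+1$, and root its tree $T$ anywhere. Each vertex $v$
puts weight $\deg_G(v)/(2\delta m)$ on one node whose bag contains it, so the
total weight is $w(T)=1/\delta$. Let $T_i$ consist of node $i$ and its
descendants, and define the integer
\[
f(i)=\lfloor w(T_i)\rfloor-\sum_{j\text{ a child of }i}\lfloor w(T_j)\rfloor .
\]
Let $C$ be any subtree of $T$, and let $J$ be the set of nodes outside $C$ with
parent in $C$. The sum of $f$ over $C$ telescopes:
\begin{equation}\label{eq.tel}
\sum_{i\in C}f(i)
=\Big\lfloor w(C)+\sum_{j\in J}w(T_j)\Big\rfloor-\sum_{j\in J}\lfloor w(T_j)\rfloor
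\;\ge\;\lfloor w(C)\rfloor .
\end{equation}
Taking $C$ to be one node shows that $f\ge0$, and taking $C=T$ shows that $f$
sums to $\lfloor1/\delta\rfloor$. So the union $X$ of the bags $X_i$ with
$f(i)>0$ has at most $(t+1)/\delta$ vertices.

Let $\cA$ consist of the components of $H-X$ and the single vertices of $X$.
An edge between different parts lies in $E'$ or meets $X$, and at most
$(t+1)\Delta/\delta=\delta m$ edges meet $X$. Hence
$q^E_\cA\ge1-\delta-|E'|/m$.

If $A$ is a component of $H-X$, then the nodes whose bags meet $A$ form a subtree
$C$, on which $f$ vanishes. By~\eqref{eq.tel} we have $w(C)<1$, and so
$\vol(A)<2\delta m$. A single vertex has volume at most
$\Delta\le\sqrt{\Delta m}\le\delta m$. Hence
$q^D_\cA\le\max_{A\in\cA}\vol(A)/(2m)\le\delta$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.reg}]
Every component contains a cycle, so in each we can keep a spanning tree and one
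further edge. The $n$ edges kept form a graph of treewidth $2$. Now use
Theorem~\ref{thm.tw} with $t=2$, $m=rn/2$ and $|E'|=m-n$.
\end{proof}

\section{Proofs for regular graphs}\label{sec.reg}

\subsection{Random hyperplanes and the lower bound}

We need one lemma, on splitting the parts of a partition. Let
$h(x)=x/\sqrt{x+1}$, and note that $0<h'(x)\le1$ for $x\ge0$. In this subsection
each $o(1)$ term depends only on $r$ and $n$.

\begin{lemma}\label{lem.split}
Let $\cA$ be a vertex partition of an $r$-regular graph $G$ on $n$ vertices, and
let $d_v$ be the number of neighbours of $v$ in its own part. Then we can split
each part into at most two pieces so that the new partition $\cB$ satisfies
\[
q_\cB\ge\frac12\,q_\cA+\frac{2}{\pi rn}\sum_{v}h(d_v)-o(1).
\]
\end{lemma}

\begin{proof}
Let $H$ be the spanning subgraph formed by the edges inside parts, and fix
$0<\theta<1$. Consider a simple random walk on $H$ which before each step stops
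with probability $1-\theta$ (and stops at once at an isolated vertex). Let
$p_v(w)$ be the probability that the walk from $v$ ends at $w$. Then
$x_v=(\sqrt{p_v(w)})_{w\in V}$ is a non-negative unit vector. Put
$\rho_{uv}=\langle x_u,x_v\rangle\in[0,1]$.

Form $\cB$ by splitting each part according to the side of a uniformly random
hyperplane through the origin on which $x_v$ lies. Two vectors are separated with
probability equal to their angle divided by $\pi$. So vertices $u,v$ in the same
part of $\cA$ stay together with probability
\begin{equation}\label{eq.hyp}
\tfrac12+\tfrac1\pi\arcsin\rho_{uv}.
\end{equation}

First consider the edge-contribution. Let $uv$ be an edge of $H$, and write
$c_u=\sqrt{\theta/d_u}=\tan\alpha_u$ with $0<\alpha_u<\pi/4$, and similarly for
$v$. The walk from $u$ begins by moving to $v$ with probability $c_u^2$, so
$p_u(w)\ge c_u^2\,p_v(w)$ for all $w$. Thus the vector $x_u-c_ux_v$ is
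non-negative, as is $x_v-c_vx_u$, and therefore
\[
0\le\langle x_u-c_ux_v,\;x_v-c_vx_u\rangle=(1+c_uc_v)\rho_{uv}-c_u-c_v .
\]
Hence
\[
\rho_{uv}\ge\frac{c_u+c_v}{1+c_uc_v}
=\frac{\sin(\alpha_u+\alpha_v)}{\cos(\alpha_u-\alpha_v)}
\ge\sin(\alpha_u+\alpha_v),
\]
and so $\arcsin\rho_{uv}\ge\alpha_u+\alpha_v$. Also
$\alpha_v\ge\sin\alpha_v\ge\sqrt{\theta/(d_v+1)}$. Summing~\eqref{eq.hyp} over
the edges of $H$, and dividing by $m=rn/2$, we find
\[
\E\,q^E_\cB\ge\frac12\,q^E_\cA+\frac{2\sqrt\theta}{\pi rn}\sum_v h(d_v).
\]

Now consider the degree-tax. As $G$ is regular, this is the proportion of the
$n^2$ ordered pairs of vertices which lie in a common part. Let $L$ be a positive
integer. The walk makes at least $L$ steps with probability at most $\theta^L$.
If $u$ and $v$ are at distance at least $2L$ in $H$, then each vertex is at
distance at least $L$ from one of them, so $\rho_{uv}\le2\theta^{L/2}$ by
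Cauchy--Schwarz. For each $u$ there are at most $(r+1)^{2L}$ other choices of
$v$. Since $\arcsin\rho\le\pi\rho/2$, it follows from~\eqref{eq.hyp} that
\[
\E\,q^D_\cB\le\frac12\,q^D_\cA+\theta^{L/2}+\frac{(r+1)^{2L}}{n}.
\]

As $h(d_v)\le r$, some outcome $\cB$ satisfies the required inequality with error
term $(1-\sqrt\theta)+\theta^{L/2}+(r+1)^{2L}/n$. We make this as small as we
please by choosing $\theta$ near $1$, then $L$ large, and then $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.min}]
Let $G$ be $r$-regular with $n$ vertices, and let $\cA$ have the largest score
among partitions with at most two parts. The one-part partition has score $0$ and
all $d_v=r$, so Lemma~\ref{lem.split} gives
\[
q_\cA\ge\frac{2}{\pi\sqrt{r+1}}-o(1).
\]
In particular, for large $n$ there are two parts, say of sizes $a_1n$ and $a_2n$.
Now define $d_v$ with respect to $\cA$. Moving a vertex $v$ from part $i$ to the
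other part changes the score by
\[
\frac{2(r-2d_v)}{rn}-\frac{2(n-2a_in+1)}{n^2}
=\frac4n\Big(a_i-\frac{d_v}{r}-\frac1{2n}\Big).
\]
This cannot be positive. So $d_v\ge ra_i-r/(2n)$, and
$h(d_v)\ge h(ra_i)-r/(2n)$. Using Cauchy--Schwarz twice, with $a_1+a_2=1$,
\[
\frac1{rn}\sum_vh(d_v)+\frac1{2n}
\ge\sum_{i=1}^2\frac{a_i^2}{\sqrt{ra_i+1}}
\ge\frac1{\sqrt{ra_1+1}+\sqrt{ra_2+1}}
\ge\frac1{\sqrt{2(r+2)}} .
\]
A second application of Lemma~\ref{lem.split}, this time to $\cA$, yields
\[
\q(G)\ge\frac1{\pi\sqrt{r+1}}+\frac{\sqrt2}{\pi\sqrt{r+2}}-o(1),
\]
which exceeds the stated bound when $n$ is large.
\end{proof}

\subsection{Dense sets and the upper bound}

We work in the configuration model: give each of the $n$ vertices $r$ points, and
take a uniformly random perfect matching of the $rn$ points. The resulting
multigraph is simple with probability bounded away from $0$, and conditional on
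this it is distributed as $\Gr$; see~\cite[Chapter~9]{JLR}. So an event which
holds whp in this model holds whp for $\Gr$.

\begin{proof}[Proof of Theorem~\ref{thm.random}]
Only the upper bound remains. Let $\beta=2/\sqrt r$; we may assume that
$\beta<1$, since modularity is always less than $1$. Call a non-empty set $S$ of
$un$ vertices \emph{dense} if $e(S)\ge(u+\beta)\,r|S|/2$. This is possible only
if $u+\beta\le1$. As observed in~\cite{MS}, each score is a weighted average,
\[
q_\cA=\sum_{A\in\cA}\frac{|A|}{n}\Big(\frac{2e(A)}{r|A|}-\frac{|A|}{n}\Big).
\]
Thus it is enough to show that whp no set is dense.

Fix $S$ with $p=u+\beta\le1$, and let $b=r|S|/2$. For each integer $0\le j\le b$,
counting sets of $j$ disjoint pairs among the $2b=urn$ points of $S$ gives
\[
\E\binom{e(S)}{j}
=\frac1{j!}\prod_{i=0}^{j-1}(b-i)\,\frac{2b-2i-1}{rn-2i-1}
\le\binom bj u^j .
\]
Hence $\E(1+z)^{e(S)}\le\sum_{j\le b}\binom bj(uz)^j\le(1+uz)^b$ for $z\ge0$.
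(If $b$ is not an integer, the last step holds because the Taylor remainder is
non-negative.) Apply Markov's inequality with $1+z=\frac{p(1-u)}{u(1-p)}$, or let
$z\to\infty$ if $p=1$. We see that $S$ is dense with probability at most
$e^{-bD(u)}$, where
\[
D(u)=p\ln\frac pu+(1-p)\ln\frac{1-p}{1-u}
=\int_u^{p}\Big(\ln\frac yu+\ln\frac{1-u}{1-y}\Big)\,dy .
\]
Since $\binom nk\le(en/k)^k$, the expected number of dense sets is at most
\begin{equation}\label{eq.sum}
\sum_{1\le k\le(1-\beta)n}\psi(k/n)^k,
\qquad\mbox{where }\ \psi(u)=\frac eu\,e^{-rD(u)/2}.
\end{equation}

For $u\le y<1$, concavity of the logarithm gives
\[
\ln\frac yu\ge\frac{y-u}{1-u}\,\ln\frac1u
\qquad\mbox{and}\qquad
\ln\frac{1-u}{1-y}\ge\frac{y-u}{1-u}.
\]
Integrating, and recalling that $r\beta^2=4$, we obtain
\[
\frac r2\,D(u)\ge\frac{r\beta^2}{4(1-u)}\,\ln\frac eu>\ln\frac eu .
\]
So the continuous function $\psi$ is less than $1$ on $(0,1-\beta]$. As $u\to0$
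we have $D(u)=\beta\ln(1/u)+O(1)$, and so $\psi(u)=O(u^{\sqrt r-1})\to0$. Hence
$\sup\psi<1$, and for each fixed $k$ the $k$th term in~\eqref{eq.sum} tends to
$0$. By dominated convergence the sum tends to $0$, as required.
\end{proof}

\section{Concluding remarks}\label{sec.concl}

The constant in Theorem~\ref{thm.min} comes from allowing four parts. For large
$r$, one cut scores about $2/(\pi\sqrt r)$. A second cut loses half of this, but
gains about $\sqrt2/(\pi\sqrt r)$ inside the parts. By~\cite{DMS}, the best
bisection of $\Gr$ whp scores $(P_*+o_r(1))/\sqrt r$, where
$P_*\approx0.7632<(1+\sqrt2)/\pi$. Thus a proof of Theorem~\ref{thm.random}
through bisections has to be almost exactly optimal, whereas with four parts a
rough construction is enough.

Theorems~\ref{thm.min} and~\ref{thm.random} place the least and the typical
modularity, for large $r$, between $0.768/\sqrt r$ and $2/\sqrt r$. They leave
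open the question from~\cite{MS} of how close these two quantities are.

\end{document}
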